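\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbb S}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Sch}{\mathscr S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm d\tau}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short proof of the global-in-time inviscid limit]
{A short proof of the global-in-time inviscid limit for 3D compressible flow with degenerate viscosities and vacuum}
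\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the three-dimensional isentropic compressible Navier--Stokes equations with viscosities proportional to $\epsilon\rho^\delta$, $\delta>1$, for small densities that may vanish and large expanding velocities. Geng, Li and Zhu proved that regular solutions satisfy global estimates uniform in $\epsilon$ and converge to the Euler flow. We give a short, self-contained proof of these results. First, in self-similar variables, one decomposition of the viscous term gives one energy inequality in $H^3$, from which a Galerkin scheme produces the global solution together with its estimates. Second, in the same variables, we compare the viscous and inviscid flows with constants independent of time. The argument also weakens one of the conditions on the viscosity coefficients.
\end{abstract}

\maketitle
\tableofcontents

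\section{Introduction}

A viscous isentropic gas in $\R^3$, with density $\rho^\epsilon\ge0$ and velocity $u^\epsilon$, obeys the compressible Navier--Stokes system
\begin{equation}\label{NS}
\begin{cases}
\rho^\epsilon_t+\dv(\rho^\epsilon u^\epsilon)=0,\\[3pt]
(\rho^\epsilon u^\epsilon)_t+\dv(\rho^\epsilon u^\epsilon\otimes u^\epsilon)+\nabla P^\epsilon=\dv\mathbb T .
\end{cases}
\end{equation}
We take the pressure and the viscous stress to be
\[
P^\epsilon=A(\rho^\epsilon)^\gamma,\qquad
\mathbb T=\epsilon(\rho^\epsilon)^\delta\,\St(u^\epsilon),\qquad
\St(u)=\alpha\big(\nabla u+(\nabla u)^\top\big)+\beta\dv u\,\mathbb I_3,
\]
where $\epsilon\in(0,1]$ and
\begin{equation}\label{par}
A>0,\qquad \gamma>1,\qquad \delta>1,\qquad \alpha>0,\qquad 2\alpha+3\beta\ge0 .
\end{equation}
Setting $\epsilon=0$ gives the Euler system
\begin{equation}\label{Euler}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[3pt]
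(\rho u)_t+\dv(\rho u\otimes u)+\nabla(A\rho^\gamma)=0 .
\end{cases}
\end{equation}
Our subject is the limit $\epsilon\to0$, for all positive times, in the Cauchy problem
\begin{equation}\label{data}
(\rho^\epsilon,u^\epsilon)|_{t=0}=(\rho^\epsilon_0,u^\epsilon_0),\qquad \rho_0^\epsilon\ge0 .
\end{equation}
The density tends to zero at infinity and may vanish on open sets.

Viscosities of this type come from kinetic theory. The Chapman--Enskog expansion produces coefficients depending on the temperature \cite{CC}, and in an isentropic gas the temperature is a power of the density \cite{LXY}. Both the inertia and the viscous stress then degenerate at the vacuum.

For the inviscid system, Serre \cite{Serre} and Grassin \cite{Grassin} constructed global smooth solutions with small density and expanding velocity; Blanc, Danchin, Ducomet and Ne\v casov\'a \cite{BDDN} extended this theory to fractional regularity and to coupled systems. For degenerate viscous flow, global weak solutions are due to Li--Xin \cite{LX} and Vasseur--Yu \cite{VY}, under the Bresch--Desjardins relation between the viscosities. Xin--Zhu \cite{XZ} obtained global regular solutions for $\delta>1$ and data of Grassin--Serre type. The local-in-time inviscid limit with vacuum was proved in \cite{CCZ} for $0<\delta<1$, in \cite{DZ} for $\delta=1$, and in \cite{GLZ0} for $\delta>1$. More recently, Hu--Xin--Yuan \cite{HXY} established a global inviscid limit for the spherically symmetric free boundary problem with $\delta=\gamma$.

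The global-in-time limit for \eqref{NS}, \eqref{data} is the theorem of Geng--Li--Zhu \cite{GLZ}. Their proof takes existence from \cite{XZ}, estimates the viscous commutators term by term with algebraic time weights, and solves a nonlinear differential inequality. It treats compactly supported densities first and then removes this restriction. It distinguishes four conditions on the parameters, of which the first is worked out in detail.

We reprove Theorems 2.1 and 2.2 of \cite{GLZ} under all four conditions. Self-similar variables remove the time weights. One formula, \eqref{decomp} below, accounts for all viscous commutators. A Galerkin scheme in the Schwartz class replaces both the existence theory and the approximation by compactly supported densities. No result of \cite{GLZ0,GLZ,XZ} is used.

Several ingredients are borrowed. The symmetrization by $\rho^{(\gamma-1)/2}$ is that of Makino--Ukai--Kawashima \cite{MUK}, and the comparison with the Burgers flow is that of \cite{Grassin,Serre}. The unknown $\rho^{(\delta-1)/2}$ and the weight $\epsilon^{1/2}$ on its third derivatives come from \cite{GLZ0,GLZ,XZ}. Rescaled space and logarithmic time are familiar in the study of expanding gases; see Had\v zi\'c--Jang \cite{HJ}. The Galerkin method in a high-order scalar product follows Kato--Lai \cite{KL}.

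\section{Main results}

We use the notation
\begin{gather*}
\|f\|_s=\|f\|_{H^s(\R^3)},\qquad |f|_r=\|f\|_{L^r(\R^3)},\qquad \int f=\int_{\R^3}f,\\
\|f\|_\Xi=|\nabla f|_\infty+\|\nabla^2f\|_2,\qquad [f]=|f|_\infty+\|\nabla f\|_1,\\
a=\frac{\delta-1}2,\qquad b=\frac{\gamma-1}2,\qquad c_0=\frac{2\sqrt{A\gamma}}{\gamma-1},\qquad
M_1=\frac{2\alpha+3\beta}{2\alpha+\beta}.
\end{gather*}
Thus $[f]\le C\|f\|_2$ and $[\nabla f]\le C\|f\|_\Xi$. The Schwartz class is $\Sch$. On a given interval $[0,T]$, let $\X$ be the set of functions in $L^\infty(0,T;H^3)$ that belong to $C([0,T];H^{s'}_{loc})$ for every $s'<3$.

\subsection{Global-in-time uniform energy estimates}

Let $\widehat u^\epsilon$ solve the Burgers equation
\begin{equation}\label{Burgers}
\widehat u^\epsilon_t+\widehat u^\epsilon\cdot\nabla\widehat u^\epsilon=0,\qquad \widehat u^\epsilon|_{t=0}=u^\epsilon_0 ;
\end{equation}
see Proposition \ref{PB}. We write $\widehat u$ when the initial velocity is $u_0$. The solution classes are those of \cite{GLZ}.

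\begin{definition}\label{def}
A distributional solution of \eqref{NS}, \eqref{data} on $[0,T]\times\R^3$, with $\rho^\epsilon\ge0$, is \emph{regular} if
\begin{itemize}
\item[(a)] $(\rho^\epsilon)^a$, $(\rho^\epsilon)^b$ and $u^\epsilon-\widehat u^\epsilon$ belong to $\X$, and $u^\epsilon(0)=u^\epsilon_0$;
\item[(b)] $(\rho^\epsilon)^a\nabla^4u^\epsilon\in L^2(0,T;L^2)$;
\item[(c)] $u^\epsilon_t+u^\epsilon\cdot\nabla u^\epsilon=0$ where $\rho^\epsilon=0$.
\end{itemize}
A distributional solution of \eqref{Euler} with $\rho\geq0$ and data $(\rho_0,u_0)$ is \emph{regular} if $\rho^b$ and $u-\widehat u$ belong to $C([0,T];H^3)$, $u(0)=u_0$, and (c) holds.
\end{definition}

Condition (c) is understood to mean that $u^\epsilon_t$ is locally integrable and that the identity holds almost everywhere on the vacuum set. The velocities below are unbounded, so the far field condition is $(\rho^\epsilon,u^\epsilon-\widehat u^\epsilon)\to0$; it is contained in (a).

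We assume one of the following two conditions:
\[
\text{(I)}\quad M_1<\frac32-\frac1\delta;\qquad\qquad
\text{(II)}\quad \delta=\gamma\ \text{ or }\ \delta\ge2\gamma-1 .
\]
We fix a number $\sigma$ such that
\begin{equation}\label{sigma}
0<\sigma\le\min\{1,3b\},\qquad\text{and, in case (I),}\quad \sigma<\tfrac32\delta-1-\delta M_1 .
\end{equation}
Given $\kappa,L>0$, the constants $C$ and $D_0$ depend only on $(\gamma,\delta,\alpha,\beta,A,\kappa,L,\sigma)$ unless stated otherwise. In particular, they do not depend on $\epsilon$ or on time.

\begin{theorem}[Uniform energy estimates]\label{T1}
Assume \eqref{par} and either {\rm(I)} or {\rm(II)}. There is $D_0>0$ with the following property. Suppose that
\begin{itemize}
\item[$(\mathrm A_1)$] $\|u^\epsilon_0\|_\Xi\le L$ and $\operatorname{dist}\big(\operatorname{Sp}\nabla u^\epsilon_0(x),(-\infty,0]\big)\ge\kappa$ for all $x\in\R^3$;
\item[$(\mathrm A_2)$] $\rho_0^\epsilon\ge0$ and $\|(\rho^\epsilon_0)^b\|_3+\|(\rho^\epsilon_0)^a\|_2+\epsilon^{1/2}|\nabla^3(\rho^\epsilon_0)^a|_2\le D_0$.
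\end{itemize}
Then \eqref{NS}, \eqref{data} has a unique regular solution on every interval $[0,T]$. For all $t\ge0$,
\begin{equation}\label{U1}
\begin{split}
\sum_{k=0}^3(1+t)^{2k-5}\Big(|\nabla^k(\rho^\epsilon)^b|_2^2+|\nabla^k(u^\epsilon-\widehat u^\epsilon)|_2^2\Big)&\\
+\sum_{k=0}^2(1+t)^{2k-6}|\nabla^k(\rho^\epsilon)^a|_2^2+\epsilon|\nabla^3(\rho^\epsilon)^a|_2^2&\le C(1+t)^{-2-2\sigma},
\end{split}
\end{equation}
and
\begin{equation}\label{U2}
\epsilon\sum_{k=0}^3\int_0^\infty(1+t)^{2k-3+2\sigma}\big|(\rho^\epsilon)^a\nabla^{k+1}(u^\epsilon-\widehat u^\epsilon)\big|_2^2\dd t\le C .
\end{equation}
In case {\rm(II)}, only the first norm in $(\mathrm A_2)$ needs to be assumed small.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.1]{GLZ}. Conditions $(P_3)$ and $(P_4)$ there form (II). Condition $(P_2)$ is $M_1=0$, which implies (I). Condition $(P_1)$ consists of (I), $M_1>0$, and a further inequality $M_2<-1$, which we do not need. The estimates there have $(1+t)^{-\iota}$, for some $\iota\in(1,2)$, on the right of \eqref{U1}, and the smaller weight $(1+t)^{2k-5}$ in \eqref{U2}. They therefore follow from ours with any admissible $\sigma$.
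\end{remark}

The same proof recovers the theorem of Grassin and Serre.

\begin{corollary}\label{CE}
Let $\gamma>1$ and let $u_0$ satisfy $(\mathrm A_1)$. There is $D_0^*=D_0^*(\gamma,A,\kappa,L)>0$ such that, if $\rho_0\ge0$ and $\|\rho_0^b\|_3\le D_0^*$, then \eqref{Euler} has a unique regular solution with data $(\rho_0,u_0)$ on every interval $[0,T]$. With $\sigma_0=\min\{1,3b\}$, it satisfies
\[
\sum_{k=0}^3(1+t)^{2k-5}\Big(|\nabla^k\rho^b|_2^2+|\nabla^k(u-\widehat u)|_2^2\Big)\le C(\gamma,A,\kappa,L)(1+t)^{-2-2\sigma_0}.
\]
\end{corollary}

\subsection{Global-in-time inviscid limit}

We decrease $D_0$, if necessary, so that $D_0\le D_0^*$, and put
\[
\ov W^\epsilon=\Big(c_0\big((\rho^\epsilon)^b-\rho^b\big),\ u^\epsilon-u\Big),\qquad
\ov W^\epsilon_0=\ov W^\epsilon|_{t=0},\qquad \vartheta=\frac t{1+t}.
\]

\begin{theorem}[Inviscid limit]\label{T2}
In Theorem \ref{T1}, suppose that $u_0^\epsilon=u_0$ and that $(\rho_0^\epsilon)^b\to\rho_0^b$ in $L^2$ as $\epsilon\to0$. Then Corollary \ref{CE} applies to $(\rho_0,u_0)$. For its solution $(\rho,u)$ and all $t\ge0$,
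\begin{align}
|\nabla^k\ov W^\epsilon|_2^2&\le e^{C\vartheta}(1+t)^{3-2k-2\sigma}\Big(|\nabla^k\ov W_0^\epsilon|_2^2+C\epsilon^2\vartheta\Big),\qquad k=0,1,\label{L1}\\
|\nabla^2\ov W^\epsilon|_2^2&\le e^{C\vartheta}(1+t)^{-1-2\sigma}\Big(|\nabla^2\ov W_0^\epsilon|_2^2+C\vartheta|\nabla\ov W_0^\epsilon|_2^2+C\epsilon\Big).\label{L2}
\end{align}
\end{theorem}

\begin{corollary}\label{C2}
In Theorem \ref{T2}, $\ov W^\epsilon\to0$ in $L^\infty(0,T;H^{s'})$ for all $T<\infty$ and $s'<3$. If $\rho_0^\epsilon=\rho_0$, then
\[
\sup_{t\le T}\|\ov W^\epsilon\|_1\le C(T)\epsilon,\qquad
\sup_{t\ge0}|\nabla^2\ov W^\epsilon|_2\le C\epsilon^{1/2},\qquad
\sup_{t\ge0}\,(1+t)^\sigma|\ov W^\epsilon|_\infty\le C\epsilon^{3/4}.
\]
\end{corollary}

\begin{remark}
The six convergence estimates in \cite[Theorem 2.2]{GLZ} follow from \eqref{L1}--\eqref{L2}, for any fixed $\iota\in(1,2)$. Those estimates have the prefactor $(1+t)^C$, or $\exp\big(C((1+t)^{r}-1)\big)$ with $r>0$. After enlarging $C$, either one dominates our prefactors, since $\vartheta\le\ln(1+t)\le((1+t)^r-1)/r$. In place of $\vartheta$ inside the brackets they have one of
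\[
\ln(1+t),\qquad |(1+t)^r-1|\quad(r\ne0),\qquad \int_0^t(1+s)^{1-4\iota+C}\dd s .
\]
Each of these is at least a positive constant times $\vartheta=\int_0^t(1+s)^{-2}\dd s$ when $C$ is large. Their remaining terms are nonnegative.
\end{remark}

\subsection{Outline}

Section \ref{S3} introduces the self-similar system and its energy. Section \ref{S4} proves the energy inequality. Section \ref{S5} proves Theorem \ref{T1} and Corollary \ref{CE}, and Section \ref{S6} proves Theorem \ref{T2} and Corollary \ref{C2}. The two appendices contain the estimate for the Burgers flow and three elementary lemmas, with proofs.

\section{Reformulation and main strategies}\label{S3}

\subsection{Reformulation}

We drop the superscript $\epsilon$ and set
\begin{equation}\label{var}
\begin{gathered}
\tau=\ln(1+t),\qquad y=\frac x{1+t},\qquad \omega=\widehat u-y,\qquad v=u-\widehat u,\qquad z=\omega+v,\\
\phi=c_0\rho^b,\qquad h=(\epsilon e^{-\tau})^{1/2}\rho^a .
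\end{gathered}
\end{equation}
From now on, derivatives and norms are taken in $y$ unless marked otherwise. On bounded time intervals, this change of variables preserves $\X$. Proposition \ref{PB} gives
\begin{equation}\label{omega}
\|\omega(\tau)\|_\Xi\le Ce^{-\tau}.
\end{equation}
Define
\[
d=3a+\tfrac12=\tfrac32\delta-1,\qquad q=\frac\delta{\delta-1},\qquad \nu=2\alpha+\beta,\qquad \ell=2\alpha+3\beta .
\]
Then $\nu>\alpha$, and $d>\sigma$ in both cases (I) and (II). We also introduce the bilinear expression
\[
\V(m,u)=m\dv\St(u)+q\,\St(u)\nabla m .
\]
Since $(1+t)(\partial_t+u\cdot\nabla_x)=\partial_\tau+z\cdot\nabla$ and $u=y+z$, the problem becomes
\begin{align}
\phi_\tau+z\cdot\nabla\phi+3b\phi+b\phi\dv z&=0,\label{ephi}\\
v_\tau+z\cdot\nabla v+v+v\cdot\nabla\omega+b\phi\nabla\phi&=\V(h^2,u),\label{ev}\\
h_\tau+z\cdot\nabla h+d\,h+ah\dv z&=0,\label{eh}
\end{align}
with $(\phi,v,h)|_{\tau=0}=(c_0\rho_0^b,\,0,\,\epsilon^{1/2}\rho_0^a)$. The next lemma justifies this in the presence of vacuum. It also holds for $\epsilon=0$.

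\begin{lemma}\label{Leq}
Let $v\in\X$ with $v(0)=0$, let $X(t,\xi)$ be the flow of $u=\widehat u+v$ in the variables $(t,x)$, and define $\rho_*$ by
\[
\rho_*(t,X(t,\xi))=\rho_0(\xi)\exp\Big(-\int_0^t\dv_xu(s,X(s,\xi))\dd s\Big).
\]
\begin{itemize}
\item[(i)] A function $\phi\in\X$ solves \eqref{ephi} with the above data if and only if $\phi=c_0\rho_*^b$. Likewise, $h\in\X$ solves \eqref{eh} if and only if $h=(\epsilon e^{-\tau})^{1/2}\rho_*^a$.
\item[(ii)] Let $\rho\ge0$, and suppose that the functions $\phi,h$ of \eqref{var} belong to $\X$. Then $(\rho,u)$ solves \eqref{NS}, \eqref{data} in distributions and satisfies {\rm(c)} if and only if $(\phi,v,h)$ solves \eqref{ephi}--\eqref{eh} with the above data.
\end{itemize}
\end{lemma}

\begin{proof}
Elements of $\X$ and their spatial gradients are continuous, and $\nabla u$ is bounded. So the flow is global, and (i) follows by integration along characteristics.

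By Liouville's formula, $\rho_*$ solves the continuity equation. Conversely, let $\rho$ be a solution with $\rho^b\in\X$. It is $C^1$ on the open set $\{\rho>0\}$, where it satisfies $\dot\rho=-\rho\dv_xu$ along trajectories. Since $\rho$ is continuous and $\dv_x u$ is bounded, $\rho$ can neither reach nor leave zero along a trajectory. Hence $\rho=\rho_*$. By (i), the continuity equation is thus equivalent to \eqref{ephi} and \eqref{eh}.

Both (c) and \eqref{ev} give $u_t\in L^1_{loc}$. Testing the continuity equation with $u$ times a test function then gives
\[
(\rho u)_t+\dv_x(\rho u\otimes u)=\rho(u_t+u\cdot\nabla_xu).
\]
The chain rule applies to $\rho^\gamma=(\rho^b)^{2+1/b}$ and, when $\epsilon>0$, to $\rho^\delta=(\rho^a)^{2+1/a}$. It shows that the momentum equation is \eqref{ev} multiplied by $\rho/(1+t)$. Where $\rho=0$ we have $\phi=h=0$, and \eqref{ev} reduces to (c).
\end{proof}

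For $W=(\phi,v)$, equations \eqref{ephi}--\eqref{ev} read
\begin{equation}\label{eW}
W_\tau+\sum_{j=1}^3A_j(W)\partial_jW+BW+KW=\big(0,\V(h^2,u)\big),
\end{equation}
where
\[
A_j(W)=\begin{pmatrix}z_j&b\phi\,e_j^\top\\ b\phi\,e_j&z_j\mathbb I_3\end{pmatrix},\quad
B=\operatorname{diag}(3b,1,1,1),\quad KW=(b\phi\dv\omega,\ v\cdot\nabla\omega).
\]
The matrices $A_j$ are symmetric, and $B\ge\sigma\mathbb I_4$.

\subsection{The energy space}\label{S32}

We use the scalar product
\[
\langle f,g\rangle_3=\sum_{|\zeta|\le3}\int\partial^\zeta f\cdot\partial^\zeta g=\int f\cdot\Lambda g,\qquad
\Lambda=\sum_{|\zeta|\le3}(-1)^{|\zeta|}\partial^{2\zeta},
\]
and $\|f\|_3^2=\langle f,f\rangle_3$. The last integral also defines $\langle f,g\rangle_3$ when $f$ is tempered and $g\in\Sch$. The symbol of $\Lambda$ is a polynomial bounded below by $1$, so $\Lambda$ maps $\Sch$ onto $\Sch$.

To treat the two cases together, we write $h=|\psi|^{p-1}\psi$ as follows.
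\begin{itemize}
\item In case (I), let $p=1$ and $\psi=h$. The unknown is $U=(\phi,v,h)$, and the energy is $E=\|W\|_3^2+\lambda\|h\|_3^2$, with $\lambda>0$ to be chosen.
\item In case (II), let $p=a/b$ and $\psi=(\epsilon e^{-\tau})^{1/(2p)}\phi/c_0$. We discard \eqref{eh}. The unknown is $U=W$, and the energy is $E=\|W\|_3^2$.
\end{itemize}
In both cases $p=1$ or $p\ge2$, and we obtain a closed system
\begin{equation}\label{abstract}
U_\tau=\N(\tau,U)
\end{equation}
that makes sense without any sign condition on $\phi$ or $\psi$. Let $\langle\cdot,\cdot\rangle_E$ be the scalar product associated with $E$. The dissipation is measured by
\[
\D^2=\sum_{|\zeta|\le3}|h\nabla\partial^\zeta v|_2^2,\qquad
\Phi^2=\sum_{|\zeta|\le3}|h\dv\partial^\zeta v|_2^2 .
\]

\subsection{Main strategies}

The expansion of the gas now appears as the constant damping terms $BW$ and $d\,h$. The viscous term splits as
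\begin{equation}\label{split}
\V(m,u)=\V(m,z)+q\ell\,\nabla m,\qquad m=h^2,
\end{equation}
because $\St(y)=\ell\,\mathbb I_3$.

For the first part, we show that every commutator is either $h$ times an $L^2$ function or an $H^1$ function. Terms of the first kind are absorbed by $\D$, and terms of the second kind can afford one more derivative. The second part of \eqref{split} acts as a pressure of the wrong sign, and it is the only reason for (I) or (II). In case (I) it is dominated by the damping of $h$. In case (II) it carries an integrable factor in time.

All these estimates are made for arbitrary Schwartz functions. They therefore apply directly to Galerkin approximations, and the linear growth of $\omega$ at infinity causes no difficulty.

\section{Uniform energy estimates}\label{S4}

In this section $\tau\ge0$ is fixed, and we put $\varsigma=e^{-\tau}+\|v\|_3$. By \eqref{omega}, $[\nabla z]\le C\varsigma$.

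\subsection{Estimates on the viscous term}

Let $0<\theta\le\alpha$. Since $\Delta=\nabla\dv-\curl\curl$,
\[
\dv\St(w)=\theta\Delta w+(\nu-\theta)\nabla\dv w-(\alpha-\theta)\curl\curl w .
\]
For $0\le m\in W^{1,\infty}$ and $w\in H^2$, one integration by parts therefore gives
\begin{equation}\label{Lame}
\int m\dv\St(w)\cdot w\le-\theta\int m|\nabla w|^2-(\nu-\theta)\int m|\dv w|^2+C\int|\nabla m||w||\nabla w| .
\end{equation}

\begin{lemma}\label{Lvisc}
Let $p=1$ or $p\ge2$, and let $\psi,v\in\Sch$ satisfy $\|\psi\|_3\le1$ and $\|v\|_3\le1$. With $h=|\psi|^{p-1}\psi$ and $u=y+\omega+v$,
\[
\langle\V(h^2,u),v\rangle_3\le-\frac\theta2\D^2-(\nu-\theta)\Phi^2
+2pq\ell\,|\psi|_\infty^{p-1}\|\psi\|_3\,\Phi+C(\theta)\,\varsigma\|\psi\|_3^2 .
\]
\end{lemma}

\begin{proof}
Write $m=h^2=g(\psi)$ with $g(r)=|r|^{2p}$. The assumption on $p$ gives $g\in C^4(\R)$, so $g^{(j)}(\psi)$ is bounded for $j\le4$. Moreover,
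\begin{equation}\label{gprime}
g'(\psi)=2p|\psi|^{p-1}h,\qquad |h|_\infty\le C\|\psi\|_3,\qquad |\nabla m|\le C\|\psi\|_3|h| .
\end{equation}

\textbf{Step 1.} We claim that, for $|\zeta|\le2$,
\begin{equation}\label{decomp}
\begin{gathered}
\partial^\zeta\V(m,z)=m\dv\St(\partial^\zeta v)+hF_\zeta+G_\zeta,\\
|F_\zeta|_2\le C\varsigma\|\psi\|_3,\qquad \|G_\zeta\|_1\le C\varsigma\|\psi\|_3^2 .
\end{gathered}
\end{equation}
By the Leibniz and chain rules, $\partial^\zeta\V(m,z)-m\dv\St(\partial^\zeta z)$ is a linear combination of terms
\[
g^{(j)}(\psi)\,(\partial^{\zeta_1}\nabla\psi)\cdots(\partial^{\zeta_j}\nabla\psi)\,(\partial^{\zeta_0}\nabla z),\qquad
1\le j\le3,\quad \sum_{i=0}^j|\zeta_i|=|\zeta|+1-j .
\]
If $j=1$, the total order $\sum|\zeta_i|$ is at most $2$, and $g'(\psi)$ contains the factor $h$. We put these terms into $hF_\zeta$, together with $m\dv\St(\partial^\zeta\omega)$. The bound on $F_\zeta$ follows from Lemma \ref{Lprod}, \eqref{omega} and \eqref{gprime}.

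If $j\ge2$, the total order is at most $1$. We put these terms into $G_\zeta$. One more derivative either raises the total order to at most $2$, or replaces $g^{(j)}(\psi)$ by $g^{(j+1)}(\psi)\nabla\psi$. Lemma \ref{Lprod} therefore bounds them in $H^1$, which proves \eqref{decomp}.

\textbf{Step 2.} Let $|\zeta|\le3$ and $w=\partial^\zeta v$. We estimate
\[
R_\zeta=\int\big(\partial^\zeta\V(m,z)-m\dv\St(w)\big)\cdot w .
\]
For $\zeta=0$, \eqref{decomp} gives $|R_0|\le C\varsigma\|\psi\|_3^2$. Otherwise write $\partial^\zeta=\partial_i\partial^{\zeta'}$ with $|\zeta'|\le2$, and differentiate \eqref{decomp} in the sense of distributions:
\[
R_\zeta=\int\partial_im\,\dv\St(\partial^{\zeta'}v)\cdot w-\int F_{\zeta'}\cdot h\,\partial_iw+\int\partial_iG_{\zeta'}\cdot w .
\]
By \eqref{gprime}, the first integral is at most $C\|\psi\|_3\|v\|_3\D$, and so is the last term of \eqref{Lame}. The other two integrals are controlled by \eqref{decomp}. Summing over $\zeta$ and using \eqref{Lame}, we find
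\begin{equation}\label{Vz}
\langle\V(m,z),v\rangle_3\le-\theta\D^2-(\nu-\theta)\Phi^2+C\varsigma\|\psi\|_3\D+C\varsigma\|\psi\|_3^2 .
\end{equation}

\textbf{Step 3.} For $1\le|\zeta|\le3$ we have $\partial^\zeta m=g'(\psi)\partial^\zeta\psi+\widetilde G_\zeta$. The terms of $\widetilde G_\zeta$ are $g^{(j)}(\psi)$, with $j\in\{2,3\}$, times $j$ derivatives of $\nabla\psi$ of total order $|\zeta|-j\le1$. As in Step 1, $\|\widetilde G_\zeta\|_1\le C\|\psi\|_3^2$. For $\zeta=0$ we have $m=g'(\psi)\psi/(2p)$. We integrate by parts in the terms containing $g'(\psi)$ and use \eqref{gprime} and the Cauchy--Schwarz inequality:
\[
\langle\nabla m,v\rangle_3\le2p|\psi|_\infty^{p-1}\|\psi\|_3\,\Phi+C\|\psi\|_3^2\|v\|_3 .
\]
The lemma follows from this, \eqref{split}, \eqref{Vz} and Young's inequality, since $\varsigma\le2$.
\end{proof}

\subsection{The energy inequality}

\begin{proposition}\label{Pen}
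There are positive constants $\lambda$, $\theta$, $C$ and $E_*\le1$ such that every $U\in\Sch$ with $E\le E_*$ satisfies
\[
2\langle\N(\tau,U),U\rangle_E\le-2\sigma E-\theta\D^2+C\big(e^{-\tau/p}+E^{1/2}\big)E .
\]
\end{proposition}

\begin{proof}
Once $\lambda$ is chosen, we take $E_*$ so small that Lemma \ref{Lvisc} applies. Let $\N_W$ and $\N_h$ denote the components of $\N$. The symmetry of $A_j$, together with \eqref{comm} and \eqref{omega}, gives
\begin{equation}\label{hyp}
\langle\N_W,W\rangle_3\le-\sigma\|W\|_3^2+C\big(e^{-\tau}+\|W\|_3\big)\|W\|_3^2+\langle\V(h^2,u),v\rangle_3 .
\end{equation}

\emph{Case} (I). We treat \eqref{eh} in the same way. By \eqref{comm}, $\partial^\zeta(h\dv v)$ differs from $h\dv\partial^\zeta v$ by at most $C\|h\|_3\|v\|_3$ in $L^2$. Hence
\[
\langle\N_h,h\rangle_3\le-d\|h\|_3^2+a\|h\|_3\Phi+C\varsigma\|h\|_3^2 .
\]
Multiply this by $\lambda$, add \eqref{hyp}, and apply Lemma \ref{Lvisc}. The terms containing $\Phi$ are
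\[
-(\nu-\theta)\Phi^2+(2q\ell+\lambda a)\|h\|_3\Phi\le\frac{(2q\ell+\lambda a)^2}{4\lambda(\nu-\theta)}\;\lambda\|h\|_3^2 .
\]
Since $2qa=\delta$, condition \eqref{sigma} says that
\[
\inf_{\lambda>0}\frac{(2q\ell+\lambda a)^2}{4\lambda\nu}=\frac{2qa\ell}{\nu}=\delta M_1<d-\sigma .
\]
We may therefore fix $\lambda$, and then a small $\theta$, so that the terms containing $\Phi$ sum to at most $(d-\sigma)\lambda\|h\|_3^2$. This gives the assertion.

\emph{Case} (II). Take $\theta=\alpha$. By Young's inequality, the terms containing $\Phi$ in Lemma \ref{Lvisc} sum to at most $C\|\psi\|_3^2$. The definition of $\psi$ gives $\|\psi\|_3^2\le Ce^{-\tau/p}E$, and the assertion follows from \eqref{hyp}.
\end{proof}

\section{Global regular solutions for general initial density}\label{S5}

\subsection{Proof of Theorem \ref{T1}}

Let $U_0$ be the initial value of $U$. By $(\mathrm A_2)$, $E(U_0)\le CD_0^2$. In case (II) this uses only $\|\rho_0^b\|_3\le D_0$, and Lemma \ref{Lpow} gives $\|\rho_0^a\|_3\le CD_0^p$.

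\textbf{Step 1: Approximate solutions.}
Let $X_n\subset\Sch$ be the space of vectors whose components are combinations of the first $n$ Hermite functions on $\R^3$. The union of the $X_n$ is dense in $\Sch$, hence in $H^3$. By Peano's theorem, there is a local solution $U_n(\tau)\in X_n$ of
\begin{equation}\label{Gal}
\langle\partial_\tau U_n,\Psi\rangle_E=\langle\N(\tau,U_n),\Psi\rangle_E\qquad\text{for all }\Psi\in X_n,
\end{equation}
where $U_n(0)$ is the $E$-orthogonal projection of $U_0$ onto $X_n$.

Put $Y=e^{2\sigma\tau}E(U_n)$, and take $\Psi=U_n$. As long as $Y\le E_*$, Proposition \ref{Pen} gives
\[
Y'+\theta e^{2\sigma\tau}\D_n^2\le C\big(e^{-\tau/p}+e^{-\sigma\tau}\big)Y .
\]
The coefficient on the right is integrable on $(0,\infty)$. Therefore
\begin{equation}\label{bound}
e^{2\sigma\tau}E(U_n(\tau))+\theta\int_0^\tau e^{2\sigma s}\D_n^2\dd s\le C_1E(U_0).
\end{equation}
Choose $D_0$ so that $C_1E(U_0)<E_*$. Then $Y$ never reaches $E_*$, so $U_n$ is global and \eqref{bound} holds for all $\tau$.

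\textbf{Step 2: Passage to the limit.}
On bounded time intervals, $(1+|y|)^{-1}\N(\tau,U_n)$ is bounded in $L^2$. By \eqref{Gal}, for each fixed $\Psi\in\bigcup_kX_k$ the functions $\langle U_n,\Psi\rangle_E$ are uniformly Lipschitz there. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence converging weakly in $H^3$, locally uniformly in $\tau$, to a weakly continuous $U$. By Rellich's theorem,
\[
U_n\to U\quad\text{in }C([0,T];H^{s'}_{loc})\qquad\text{for all }T<\infty,\ s'<3 .
\]
Thus $U_n$ and $\nabla U_n$ converge locally uniformly, and $\N(\tau,U_n)\to\N(\tau,U)$ in $L^2_{loc}$. Together with the weighted bound above, this gives
\[
\Big\langle U(\tau)-U_0-\int_0^\tau\N(s,U(s))\dd s,\ \Psi\Big\rangle_E=0
\]
for $\Psi\in\bigcup_kX_k$, and by density for all $\Psi\in\Sch$. Since $\Lambda\Sch=\Sch$, the limit $U$ solves \eqref{abstract} with data $U_0$.

The functions $h_n$ and $\nabla h_n$ also converge locally uniformly. For $|\zeta|\le3$, the products
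\[
h_n\partial_j\partial^\zeta v_n=\partial_j(h_n\partial^\zeta v_n)-\partial_jh_n\,\partial^\zeta v_n
\]
therefore converge to $h\,\partial_j\partial^\zeta v$ in distributions. By weak lower semicontinuity, $U$ satisfies \eqref{bound}.

By Lemma \ref{Leq}(i), $\phi=c_0\rho^b$ with $\rho=\rho_*\ge0$. We also have $h=(\epsilon e^{-\tau})^{1/2}\rho^a$: in case (I) by the same lemma, and in case (II) by the definition of $\psi$. In case (II), Lemma \ref{Lpow} gives $\|h\|_3\le C\|\phi\|_3^p$. As $h$ is continuous, it belongs to $\X$, and so it solves \eqref{eh}. In both cases, then,
\begin{equation}\label{main}
\|W(\tau)\|_3+\|h(\tau)\|_3\le Ce^{-\sigma\tau},\qquad \int_0^\infty e^{2\sigma\tau}\D^2\dd\tau\le C .
\end{equation}
By Lemma \ref{Leq}(ii), \eqref{omega} and \eqref{main}, the pair $(\rho,\widehat u+v)$ is a regular solution.

\textbf{Step 3: The uniform estimates.}
Apply $\partial^\zeta$, $|\zeta|\le2$, to \eqref{eh}. Lemmas \ref{Lprod} and \ref{Llin} give
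\[
\ddt\|h\|_2^2+2d\|h\|_2^2\le C[\nabla z]\|h\|_2^2\le Ce^{-\sigma\tau}\|h\|_2^2 .
\]
Since $\|h(0)\|_2=\epsilon^{1/2}\|\rho_0^a\|_2$, it follows that
\begin{equation}\label{hH2}
\|h(\tau)\|_2\le C\epsilon^{1/2}e^{-d\tau}.
\end{equation}
Finally, $\mathrm dt=e^\tau\mathrm d\tau$ and
\begin{equation}\label{scale}
\|\nabla_x^kf\|_{L^2_x}^2=(1+t)^{3-2k}\,|\nabla^kf|_2^2 .
\end{equation}
Hence the left side of \eqref{U1} is at most
\[
Ce^{-2\tau}\big(\|W\|_3^2+\epsilon^{-1}\|h\|_2^2+\|h\|_3^2\big),
\]
and the left side of \eqref{U2} is at most $C\int_0^\infty e^{2\sigma\tau}\D^2\dd\tau$. Both estimates follow from \eqref{main}, \eqref{hH2} and $d>\sigma$.

\textbf{Step 4: Uniqueness.}
By Lemma \ref{Leq}, two regular solutions with the same data give solutions $(W_i,h_i)\in\X$, $i=1,2$, of \eqref{ephi}--\eqref{eh}. In this step, constants may depend on these solutions and on $T$. Write $\ov f=f_1-f_2$ and $\V_i=\V(h_i^2,u_i)$. Then
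\begin{gather}
\ov W_\tau+\sum_jA_j(W_1)\partial_j\ov W+B\ov W+\Gamma\ov W=(0,\V_1-\V_2),\label{diff}\\
\ov h_\tau+z_1\cdot\nabla\ov h+(d+a\dv z_2)\ov h=-\ov v\cdot\nabla h_2-ah_1\dv\ov v .\notag
\end{gather}
Here $\Gamma\ov W=K\ov W+\sum_j\big(A_j(W_1)-A_j(W_2)\big)\partial_jW_2$, so the entries of the matrix $\Gamma$ are constant linear combinations of those of $\nabla\omega$ and $\nabla W_2$.

Put $\widetilde m=(h_1^2+h_2^2)/2$, $\widetilde u=(u_1+u_2)/2$ and $\ov m=(h_1+h_2)\ov h$. By bilinearity,
\[
\V_1-\V_2=\V(\widetilde m,\ov v)+\V(\ov m,\widetilde u).
\]
Let $J^2=\int\widetilde m|\nabla\ov v|^2$. Since $|\nabla\widetilde m|\le C\widetilde m^{1/2}$, inequality \eqref{Lame} gives
\[
\int\V(\widetilde m,\ov v)\cdot\ov v\le-\alpha J^2+CJ|\ov v|_2 .
\]
For the other term, we integrate by parts and use $|f|_6\le C|\nabla f|_2$:
\begin{align*}
\int\V(\ov m,\widetilde u)\cdot\ov v
&=\int\ov m\,\big((1-q)\dv\St(\widetilde u)\cdot\ov v-q\,\St(\widetilde u):\nabla\ov v\big)\\
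&\le C|\ov h|_2\big(|\nabla^2\widetilde u|_3\,|(h_1+h_2)\ov v|_6+|\nabla\widetilde u|_\infty J\big)
\le C|\ov h|_2\big(J+|\ov v|_2\big).
\end{align*}
Also $|h_1\dv\ov v|_2\le CJ$. By Lemma \ref{Llin} and Young's inequality,
\[
\ddt\big(|\ov W|_2^2+|\ov h|_2^2\big)\le C\big(|\ov W|_2^2+|\ov h|_2^2\big).
\]
Hence $\ov W=0$ and $\ov h=0$. \qed

\subsection{Proof of Corollary \ref{CE}}

The argument in case (II) remains valid for $\epsilon=0$, when $\psi=h=0$. We apply Steps 1, 2 and 4 with $\sigma=\sigma_0$ and the auxiliary values $\delta=\gamma$, $\alpha=1$, $\beta=0$. They give a solution of \eqref{Euler}, unique in $\X$, such that
\begin{equation}\label{mainE}
\|W(\tau)\|_3\le Ce^{-\sigma_0\tau}.
\end{equation}
By \eqref{scale}, this is the stated estimate. For $|\zeta|\le3$, \eqref{comm} shows that $f=\partial^\zeta W$ satisfies $f_\tau+\sum_jA_j\partial_jf\in L^\infty(0,T;L^2)$. Lemma \ref{Llin} then gives $W\in C([0,T];H^3)$. The same holds in the variable $x$, because dilations act continuously on $H^3$. \qed

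\section{Global-in-time inviscid limit}\label{S6}

\subsection{Proof of Theorem \ref{T2}}

Weak compactness gives $\|\rho_0^b\|_3\le D_0\le D_0^*$, so Corollary \ref{CE} applies. The viscous solution $W_1$ and the inviscid solution $W_2$ have the same $\omega$. Their difference $\ov W=\ov W^\epsilon$ therefore solves \eqref{diff}, with $\V_2=0$ and
\[
\V_1=h\big(h\dv\St(u_1)+2q\,\St(u_1)\nabla h\big).
\]

\textbf{Step 1: The source.}
We have $[\nabla u_1]\le C$. Each derivative of $\V_1$ of order at most one is a sum of products of derivatives of $h$, $h$ and $\nabla u_1$, of total order at most $2$. Lemma \ref{Lprod} thus gives $\|\V_1\|_1\le C\|h\|_2^2$.

The same lemma gives
\[
\|h\nabla^2v_1\|_2\le C(\D+\|h\|_3),\qquad \|h\nabla^2\omega\|_2+\|\St(u_1)\nabla h\|_2\le C\|h\|_3 .
\]
Since $H^2$ is an algebra, $\|\V_1\|_2\le C\|h\|_2(\D+\|h\|_3)$. From \eqref{main}, \eqref{hH2} and $d>\sigma$, we conclude that
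\begin{equation}\label{source}
e^{3\sigma\tau}\|\V_1\|_1^2\le C\epsilon^2e^{-\sigma\tau},\qquad
\int_0^\infty e^{3\sigma\tau}\|\V_1\|_2^2\dd\tau\le C\epsilon .
\end{equation}

\textbf{Step 2: The difference.}
Apply $\partial^\zeta$, $|\zeta|=k\le2$, to \eqref{diff}. The commutators with $A_j(W_1)$, and the term $\partial^\zeta(\Gamma\ov W)$, are sums of products $\partial^{\zeta_1}M\,\partial^{\zeta_2}\ov W$ with $|\zeta_1|+|\zeta_2|=k$. Here $M$ is an entry of $\nabla A_j(W_1)$ or of $\Gamma$, so $[M]\le Ce^{-\sigma\tau}$ by \eqref{omega}, \eqref{main} and \eqref{mainE}.

For $|\zeta_1|=0,1,2$, we estimate the two factors in $L^\infty\times L^2$, $L^3\times L^6$ and $L^2\times L^\infty$, respectively. Recall that $|f|_6\le C|\nabla f|_2$ and
\begin{equation}\label{Agmon}
|f|_\infty^2\le C|\nabla f|_2|\nabla^2f|_2 .
\end{equation}
So the products are bounded in $L^2$ by $Ce^{-\sigma\tau}|\nabla^k\ov W|_2$ if $k\le1$, and by $Ce^{-\sigma\tau}\|\nabla\ov W\|_1$ if $k=2$.

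Let $Y_k=e^{2\sigma\tau}|\nabla^k\ov W|_2^2$. Lemma \ref{Llin}, the bound $B\ge\sigma\mathbb I_4$ and Young's inequality yield
\begin{align*}
Y_k'&\le Ce^{-\sigma\tau}Y_k+Ce^{3\sigma\tau}\|\V_1\|_1^2,\qquad k=0,1,\\
Y_2'&\le Ce^{-\sigma\tau}(Y_1+Y_2)+Ce^{3\sigma\tau}\|\V_1\|_2^2 .
\end{align*}
Since $\sigma\le1$ and $\vartheta=1-e^{-\tau}$, we have $\int_0^\tau e^{-\sigma s}\dd s\le\vartheta/\sigma$. Gronwall's inequality and \eqref{source} give first
\[
Y_k(\tau)\le e^{C\vartheta}\big(Y_k(0)+C\epsilon^2\vartheta\big),\qquad k=0,1,
\]
and then
\[
Y_2(\tau)\le e^{C\vartheta}\big(Y_2(0)+C\vartheta Y_1(0)+C\epsilon\big).
\]
By \eqref{scale}, these are \eqref{L1} and \eqref{L2}. \qed

\subsection{Proof of Corollary \ref{C2}}

On $[0,T]$, the functions $\ov W^\epsilon$ are bounded in $H^3$ and, by \eqref{L1}, tend to zero in $L^2$. Interpolation gives the first assertion. The rates follow from \eqref{L1}, \eqref{L2} and \eqref{Agmon}, with $\ov W_0^\epsilon=0$. \qed

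\appendix

\section{Global solutions of the Burgers equation}

The following is Grassin's estimate \cite{Grassin}, written in the variables $(\tau,y)$.

\begin{proposition}\label{PB}
Under $(\mathrm A_1)$, problem \eqref{Burgers} has a unique global classical solution. The function $\omega=\widehat u-y$ and its first two spatial derivatives are continuous in $(\tau,y)$, and $\|\omega(\tau)\|_\Xi\le C(\kappa,L)e^{-\tau}$.
\end{proposition}

\begin{proof}
Sobolev embedding gives $u_0\in C^2$ and $|\nabla^2u_0|_\infty\le CL$. The characteristics $x=\xi+tu_0(\xi)$ are
\[
y=Z_\vartheta(\xi):=(1-\vartheta)\xi+\vartheta u_0(\xi),\qquad \vartheta=1-e^{-\tau}.
\]
Consider the matrices $(1-\vartheta)\mathbb I_3+\vartheta M$, where $0\le\vartheta\le1$, $|M|\le L$ and $\operatorname{dist}(\operatorname{Sp}M,(-\infty,0])\ge\kappa$. They form a compact set, and none has the eigenvalue zero. Hence $|(\nabla Z_\vartheta)^{-1}|\le C$. By Hadamard's global inverse function theorem, $Z_\vartheta$ is a $C^2$ diffeomorphism of $\R^3$. The first and second derivatives of $Z_\vartheta$ and of its inverse are bounded by $C(\kappa,L)$.

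The method of characteristics now gives the unique solution $\widehat u=u_0\circ Z_\vartheta^{-1}$. Thus $\omega\circ Z_\vartheta=e^{-\tau}(u_0-\mathrm{id})$. Differentiating twice, we obtain
\[
(\nabla\omega)\circ Z_\vartheta=e^{-\tau}(\nabla u_0-\mathbb I_3)(\nabla Z_\vartheta)^{-1},\qquad
(\nabla^2\omega)\circ Z_\vartheta=e^{-\tau}\mathcal G(\vartheta,\nabla u_0)\nabla^2u_0,
\]
where the tensor $\mathcal G$ is smooth near the compact set of pairs $(\vartheta,M)$ above. The first formula gives $|\nabla\omega|_\infty\le Ce^{-\tau}$. By Lemma \ref{Lprod}, the right side of the second has $H^2$ norm at most $Ce^{-\tau}$. Composition with $Z_\vartheta^{-1}$ is uniformly bounded on $H^2$, which completes the proof.
\end{proof}

\section{Useful lemmas}

\begin{lemma}\label{Lprod}
If $|\zeta_1|+\dots+|\zeta_j|\le2$, then
\[
|\partial^{\zeta_1}f_1\cdots\partial^{\zeta_j}f_j|_2\le C_j\|f_1\|_2[f_2]\cdots[f_j].
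\]
Consequently, for $|\zeta|\le3$,
\begin{equation}\label{comm}
|\partial^\zeta(f\partial_ig)-f\partial^\zeta\partial_ig|_2\le C[\nabla f]\|g\|_3,\qquad
\|g\,\partial_if\|_3\le C\|f\|_\Xi\|g\|_3 .
\end{equation}
\end{lemma}

\begin{proof}
If at most one factor is differentiated, estimate it (or $f_1$, if there is none) in $L^2$ and the others in $L^\infty$. Otherwise two factors carry one derivative each; estimate both in $L^4\supset H^1$ and the others in $L^\infty$.

The commutator in \eqref{comm} is a sum of products of derivatives of $\nabla f$ and $\nabla g$ of total order at most $2$. For the last inequality, estimate both terms of $\nabla(g\,\partial_if)=\nabla g\,\partial_if+g\nabla\partial_if$ in $H^2$.
\end{proof}

The next lemma is the classical energy identity for symmetric systems. We include the proof because the coefficients may be unbounded.

\begin{lemma}\label{Llin}
Let $A_j$ be continuous symmetric matrices on $[0,T]\times\R^3$ with $\nabla A_j$ bounded. Suppose that $f\in L^\infty(0,T;L^2)$ solves $f_\tau+\sum_jA_j\partial_jf=F\in L^1(0,T;L^2)$ in distributions. Then $f\in C([0,T];L^2)$, the function $|f|_2^2$ is absolutely continuous, and
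\[
\ddt|f|_2^2=\int\Big(\sum_j(\partial_jA_j)f+2F\Big)\cdot f .
\]
\end{lemma}

\begin{proof}
By the equation, $f$ has a representative that is weakly continuous in $L^2$. Suppose first that $f\in L^\infty(0,T;H^1)$. Multiply by $\chi(y/R)f$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball. Since $|A_j|\le C(1+|y|)$, the term containing $\nabla\chi$ is at most $C\int_0^T\int_{|y|\ge R}|f|^2$, which tends to zero as $R\to\infty$. This proves the identity, and with it strong continuity.

In general, let $f_\eta=k_\eta*f$ be a spatial mollification. The commutator $A_j\partial_jf_\eta-k_\eta*(A_j\partial_jf)$ equals
\[
\int\Big(\big(A_j(y)-A_j(y')\big)\partial_jk_\eta(y-y')+\partial_jA_j(y')\,k_\eta(y-y')\Big)f(y')\dd y' .
\]
Its $L^2$ norm is at most $C|\nabla A_j|_\infty|f|_2$. It tends to zero for $f\in C_c^\infty$, and hence for $f\in L^2$; this is Friedrichs' lemma \cite{Fr}. So $f_\eta$ solves the system with a source converging to $F$ in $L^1(0,T;L^2)$. The first part, applied to $f_\eta-f_{\eta'}$, and Gronwall's inequality show that $f_\eta\to f$ in $C([0,T];L^2)$. The identity passes to the limit.
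\end{proof}

The last lemma rests on an inequality of the type proved by Lions and Villani \cite{LV}.

\begin{lemma}\label{Lpow}
If $p=1$ or $p\ge2$, and $0\le f\in H^3$, then $\|f^p\|_3\le C(p)\|f\|_3^p$.
\end{lemma}

\begin{proof}
We may assume that $p\ge2$ and $\|f\|_3=1$. The chain rule gives $\|f^p\|_2\le C$. For $0<\eta\le1$ it also gives
\[
|\nabla^3(f+\eta)^p|\le C\Big(|\nabla^3f|+|\nabla f||\nabla^2f|+|\nabla f|\,\frac{|\nabla f|^2}{f+\eta}\Big).
\]
An integration by parts yields
\[
\int\frac{(\partial_if)^4}{(f+\eta)^2}=3\int\frac{(\partial_if)^2}{f+\eta}\,\partial_i^2f,
\qquad\text{so}\qquad
\Big|\frac{(\partial_if)^2}{f+\eta}\Big|_2\le3|\partial_i^2f|_2 .
\]
Since $|\nabla f|_\infty\le C$, we obtain $|\nabla^3(f+\eta)^p|_2\le C$. Now let $\eta\to0$.
\end{proof}

\end{document}
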